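\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\Ec}{\mathscr E}
\newcommand{\Lc}{\mathscr L}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}_P}

\title[Lyapunov exponents along geodesic rays]{A short proof of the geometric characterization of Lyapunov exponents for Riemann surface laminations}
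\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nguy\^en's theorem that the Lyapunov exponents of a cocycle on a hyperbolic Riemann surface lamination are its expansion rates along geodesic rays. The proof uses the classical Oseledec theorem and a zero-one law, and it needs neither of the two regularity hypotheses of the original. We also show by examples that two clauses of the original statement have to be corrected.
\end{abstract}

\maketitle

\noindent{\bf Classification AMS 2020:} Primary: 37A30, 57R30; Secondary: 37H15, 60J65.

\section{Introduction}

The Lyapunov exponents of a cocycle on a lamination are defined by following Brownian paths in the leaves. When the leaves are hyperbolic Riemann surfaces, Nguy\^en \cite{N} describes them geometrically, both along individual geodesic rays and by averages over large circles. The aim of this article is a short proof of that description. For background we refer to \cite{N} and to the survey \cite{Nsurvey}.

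We use the notation of \cite{N}. The unit disc $\D$ carries the Poincar\'e metric $g_P$ of curvature $-1$, with distance $\dist$, and $\K$ is $\R$ or $\C$. Let $(X,\Lc)$ be a $\mathscr C^2$-smooth lamination by hyperbolic Riemann surfaces, with $X$ locally compact and second countable. For $x\in X$ fix a universal covering $\phi_x:\D\to L_x$ of the leaf through $x$, with $\phi_x(0)=x$. A subset of $X$ is {\it saturated} if it is a union of leaves. Let $\Omega$ be the space of continuous paths $\omega:\R^+\to X$ that stay in one leaf, and let $\sigma_t\omega:=\omega(t+\cdot)$. The set $\Omega_x$ of paths starting at $x$ carries the Wiener measure $W_x$, with expectation $\E_x$.

\begin{definition}
A {\it cocycle} is a map $\A:\Omega\times\R^+\to\GL(d,\K)$ such that
$$\A(\omega,0)=\id,\qquad \A(\omega,s+t)=\A(\sigma_t\omega,s)\A(\omega,t),$$
such that $\A(\omega,t)$ depends only on the leafwise homotopy class of $\omega|_{[0,t]}$ with fixed endpoints, and whose expression in each flow box is Borel. Hence for every $x$ there is a Borel map $A_x:\D\to\GL(d,\K)$ with
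$$\A(\phi_x\circ w,t)=A_x(w(t))\qquad\text{for all paths $w$ in $\D$ with $w(0)=0$.}$$
The cocycle is {\it moderate} if there is $c>0$ such that, for all $x\in X$, $v\ne0$ and $\zeta,\eta\in\D$,
\begin{equation}\label{e:moderate}
\big|\log\|A_x(\zeta)v\|-\log\|A_x(\eta)v\|\big|\le e^{c\,\dist(\zeta,\eta)+c}.
\end{equation}
A field of subspaces $V(x)\subset\K^d$ over a saturated set is {\it holonomy invariant} if $\A(\omega,t)V(\omega(0))=V(\omega(t))$ for all $t$ and all paths $\omega$ in that set.
\end{definition}

The first theorem defines the exponents. It replaces \cite[Theorem 1.2]{N}, and we prove it as well.

\begin{theorem}\label{T:Brown}
Let $T$ be an extremal harmonic current on $(X,\Lc)$ such that $\mu:=T\wedge g_P$ is a finite harmonic measure, and let $\A$ be a moderate cocycle. Then there are a saturated Borel set $Y$ of full $\mu$-measure, real numbers $\chi_1>\dots>\chi_m$, and holonomy invariant Borel fields of subspaces of constant dimensions
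$$\K^d=V_1(x)\supsetneq\dots\supsetneq V_m(x)\supsetneq V_{m+1}(x)=\{0\},\qquad x\in Y,$$
with the following property. If $x\in Y$ and $v\in V_i(x)\setminus V_{i+1}(x)$, then for $W_x$-almost every $\omega$,
$$\lim_{t\to\infty}\frac1t\log\frac{\|\A(\omega,t)v\|}{\|v\|}=\chi_i\qquad\text{and}\qquad\lim_{t\to\infty}\frac1t\log\|\A(\omega,t)\|=\chi_1.$$
\end{theorem}

The unit-speed geodesic rays from $x$ are the paths
$$\gamma_{x,\theta}(R):=\phi_x\big(e^{2\pi i\theta}\tanh(R/2)\big),\qquad\theta\in[0,1).$$

\begin{definition}
The {\it expansion rates} of $\A$ at time $R>0$ are
$$\Ec(x,\theta,v,R):=\frac1R\log\frac{\|\A(\gamma_{x,\theta},R)v\|}{\|v\|},\qquad\Ec(x,\theta,R):=\frac1R\log\|\A(\gamma_{x,\theta},R)\|.$$
For a subspace $H\ne\{0\}$, let $\Ec(x,H,R)$ be the smallest closed interval containing the numbers $\int_0^1\Ec(x,\theta,v,R)\,d\theta$, $v\in H\setminus\{0\}$. Intervals are said to converge to $\chi$ if both endpoints do.
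\end{definition}

\begin{theorem}[Main Theorem]\label{T:main}
Under the hypotheses of Theorem \ref{T:Brown}, the following hold for every $x\in Y$ and $1\le i\le m$.
\begin{itemize}
\item[(i)] If $v\in V_i(x)\setminus V_{i+1}(x)$, then for Lebesgue-almost every $\theta$,
$$\lim_{R\to\infty}\Ec(x,\theta,v,R)=\chi_i\qquad\text{and}\qquad\lim_{R\to\infty}\Ec(x,\theta,R)=\chi_1.$$
\item[(ii)] If $H$ is any complement of $V_{i+1}(x)$ in $V_i(x)$, then
$$\lim_{R\to\infty}\Ec(x,H,R)=\chi_i.$$
\end{itemize}
\end{theorem}

In \cite[Theorem 1.4]{N}, part (i) assumes in addition that $\A$ is H\"older of order $\alpha<2$, and part (ii) that $\A$ is strongly moderate. We need neither assumption. This answers Questions 1 and 2 of \cite[Remark 6.2]{N}.

The statement printed in \cite{N} also contains two clauses, both inherited from \cite[Theorem 1.2]{N}, which are {\it false} in general:
\begin{itemize}
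\item[(a)] the exceptional sets of paths $\omega$ and of directions $\theta$ do not depend on $v$;
\item[(b)] there is a holonomy invariant decomposition $\K^d=\bigoplus_jH_j(x)$ such that $V_i(x)=\bigoplus_{j\ge i}H_j(x)$.
\end{itemize}
Section \ref{S:examples} gives smooth counterexamples on a compact Riemann surface. The proof of (i) in \cite{N} does in fact fix $v$ first, as we do. A Borel decomposition to which (ii) applies always exists, for instance $H_i(x):=V_i(x)\cap V_{i+1}(x)^\perp$, but it need not be invariant. Nothing else is lost: whenever the input used in \cite{N} is valid, we recover the printed theorem word for word.

\begin{corollary}\label{C:printed}
Under the hypotheses of Theorem \ref{T:Brown}, suppose that the conclusion of \cite[Theorem 1.2]{N} holds for $\A$ as printed. That is, on some saturated Borel set $Y'$ of full measure, {\rm(b)} holds and the limits of Theorem \ref{T:Brown} hold on a set $F_x\subset\Omega_x$ of full measure independent of $v$. Then for $x\in Y\cap Y'$ the limits in {\rm(i)} hold on a set $G_x\subset[0,1)$ of full measure independent of $v$, and $\Ec(x,H_i(x),R)\to\chi_i$ for all $i$.
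\end{corollary}

Here is the strategy. A moderate cocycle is automatically Lipschitz at large scale. So along a Brownian path, and along the ray that shadows it, the cocycle behaves like the powers of a single positive matrix $\Lambda$, uniformly in $v$. A zero-one law shows that the growth rate of a fixed vector is not random. Both (i) and (ii) are then read off from $\Lambda$.

The only proof of the Main Theorem that we know is the one in \cite{N}. It starts from the multiplicative ergodic theorem of the memoir \cite{Nmem}. For (i) it uses quantitative estimates of Ancona, Lyons and Cranston. For (ii) it uses harmonic measures on a projective extension of the lamination, the Akcoglu--Sucheston theorem, Dynkin's formula and a heat diffusion estimate from \cite{DNS}. None of these is needed below. From \cite{Nmem} we take only the construction of the Wiener measures.

Several ideas are borrowed. The passage from random paths to geodesics by shadowing appears in Deroin--Dupont \cite{DDup}, Deroin--Dujardin \cite{DDuj}, Chaika--Eskin \cite{CE} and \cite{N}. Shadowing itself is classical \cite{Anc}. The comparison with powers of $\Lambda$ is Kaimanovich's form of Oseledec's theorem \cite{Kai}. Theorem \ref{T:Brown} is a version for laminations of the non-random filtration of Furstenberg--Kifer \cite{FK} and Hennion \cite{Hen}; see also Kifer \cite{Kif}. Obtaining uniformity from a convergent sequence of vectors is a standard device for random matrix products \cite{BL}.

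Section \ref{S:prep} collects the preparatory results. Section \ref{S:first} proves Theorem \ref{T:Brown} and part (i), and Section \ref{S:second} proves part (ii) and the corollary. Section \ref{S:examples} contains the examples.

\section{Preparatory results}\label{S:prep}

We keep the hypotheses of Theorem \ref{T:Brown}, normalize $\mu$ to have mass one, and write $\sigma:=\sigma_1$.

\subsection{Wiener measures and invariant sets}

Let $W_0$ be the law of the Brownian motion on $\D$ started at $0$ and generated by the Laplace--Beltrami operator. This is the unit-speed normalization used in \cite[Lemma 3.3]{N} and \cite{DDuj}. The measure $W_x$ is the image of $W_0$ under $w\mapsto\phi_x\circ w$. The heat kernel $\mathbf p(\zeta,\eta,1)$ of $\D$ is positive and has Gaussian decay, so $\dist(0,w(1))$ is $W_0$-integrable.

Give $\Omega$ the $\sigma$-algebra generated by the maps $\omega\mapsto(\omega(n),\A(\omega,n))$, $n\in\N$. Two facts belong to the construction of leafwise Brownian motion (see \cite{Gar,Can} and \cite[Chapters 2 and 4]{Nmem}). For bounded measurable $F$, the function $x\mapsto\E_x[F]$ is Borel, and the Markov property holds:
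$$\E_x\big[F\circ\sigma^n\ \big|\ \omega|_{[0,n]}\big]=\E_{\omega(n)}[F].$$
A harmonic measure is invariant under heat diffusion, so $\sigma$ preserves the probability measure $\bar\mu:=\int W_x\,d\mu(x)$.

In a flow box, a harmonic current is an integral of plaques weighted by positive harmonic functions \cite[Proposition 2.3]{DNS}. Its restriction to a saturated Borel set is therefore a harmonic current. As $T$ is extremal, $\mu$ is {\it ergodic}: saturated Borel sets have measure $0$ or $1$.

We call a set {\it invariant} under a map if it equals its preimage.

\begin{lemma}\label{L:invariant}
Let $Z\subset\Omega\times\K^d$ be measurable and invariant under $(\omega,v)\mapsto(\sigma\omega,\A(\omega,1)v)$. Put $p(x,v):=W_x\{\omega:(\omega,v)\in Z\}$. Then, for all $x$ and $v$:
\begin{itemize}
\item[(i)] $p(\omega(n),\A(\omega,n)v)\to\mathbf 1_Z(\omega,v)$ for $W_x$-almost every $\omega$;
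\item[(ii)] if $p(x,v)=1$, then $p(\omega(t),\A(\omega,t)v)=1$ for all $\omega\in\Omega_x$ and all $t$.
\end{itemize}
In particular, if $\Omega'\subset\Omega$ is $\sigma$-invariant and $\bar\mu(\Omega')=1$, then $Y(\Omega'):=\{x:W_x(\Omega')=1\}$ is a saturated Borel set of full measure.
\end{lemma}

\begin{proof}
By the Markov property, $p(\omega(n),\A(\omega,n)v)$ is the conditional probability that $(\omega,v)\in Z$ given $\omega|_{[0,n]}$. So (i) is L\'evy's martingale convergence theorem.

Put $h(\zeta):=p(\phi_x(\zeta),A_x(\zeta)v)\le1$. The Markov property for paths starting at $\phi_x(\zeta)$ gives $h(\zeta)=\int_\D\mathbf p(\zeta,\eta,1)h(\eta)\,g_P(\eta)$ for every $\zeta$. If $h(0)=1$, then $h=1$ almost everywhere, and hence everywhere. This is (ii). For the last assertion take $Z=\Omega'\times\K^d$.
\end{proof}

\subsection{Moderate cocycles and shadowing}

\begin{lemma}\label{L:Lip}
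With $C:=e^{2c}$, for all $x\in X$, $v\ne0$ and $\zeta,\eta\in\D$,
$$\big|\log\|A_x(\zeta)v\|-\log\|A_x(\eta)v\|\big|\le C\big(1+\dist(\zeta,\eta)\big).$$
\end{lemma}

\begin{proof}
Cut the geodesic from $\zeta$ to $\eta$ into at most $1+\dist(\zeta,\eta)$ arcs of length at most $1$, and apply \eqref{e:moderate} to each.
\end{proof}

Since $A_x(0)=\id$, it follows that $\log^+\|\A(\cdot,1)^{\pm1}\|\in L^1(\bar\mu)$ and that
\begin{equation}\label{e:bounded}
|\Ec(x,\theta,v,R)|\le2C\qquad\text{for }R\ge1.
\end{equation}

\begin{lemma}\label{L:shadow}
For $W_0$-almost every $w$, the path $w$ converges to a boundary point $e^{2\pi i\theta(w)}$, and
$$\dist\big(w(t),e^{2\pi i\theta(w)}\tanh(t/2)\big)=o(t).$$
The variable $\theta(w)$ is uniformly distributed in $[0,1)$.
\end{lemma}

\begin{proof}
Pass to the upper half-plane $\{a+ib:b>0\}$, sending $0$ to $i$. The generator is $b^2(\partial_a^2+\partial_b^2)$, so the motion is
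$$b_t=e^{\sqrt2\,\beta_t-t},\qquad a_t=\beta'_{\tau_t},\qquad\tau_t:=2\int_0^tb_s^2\,ds,$$
where $\beta,\beta'$ are independent standard real Brownian motions. Almost surely $b_t=e^{-t+o(t)}$, so $\tau_\infty-\tau_t=e^{-2t+o(t)}$. Since $\beta'$ is locally H\"older of every order less than $1/2$, the point $\xi:=\beta'_{\tau_\infty}$ satisfies $|a_t-\xi|\le e^{-t+o(t)}$. Thus
$$\dist(a_t+ib_t,\ \xi+ie^{-t})\le|\log b_t+t|+2\log\big(1+e^t|a_t-\xi|\big)=o(t).$$
The ray $t\mapsto\xi+ie^{-t}$ stays at bounded distance from the unit-speed ray joining $i$ to $\xi$. Finally, $\theta(w)$ is uniform because $W_0$ is invariant under rotations.
\end{proof}

For $\omega=\phi_x\circ w$ we write $\theta(\omega):=\theta(w)$. By Lemmas \ref{L:Lip} and \ref{L:shadow}, for every $x$ and $W_x$-almost every $\omega$,
\begin{equation}\label{e:transfer}
\log\|\A(\gamma_{x,\theta(\omega)},t)v\|=\log\|\A(\omega,t)v\|+o(t),\quad\text{uniformly in }v\ne0.
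\end{equation}
Note also that {\it if $F\subset\Omega_x$ has full measure, then $\theta(F)$ has full Lebesgue measure}. Indeed, we may shrink $F$ so that it corresponds to a Borel set of paths in $\D$. Then $\theta(F)$ is analytic, hence Lebesgue measurable, and its preimage contains $F$.

\subsection{The classical Oseledec theorem}

We use the one-sided theorem for invertible matrices \cite{Ose,Rue}, as stated in \cite[Theorem 3.4.1(B)]{Arn}. For $\K=\C$, identify $\C^d$ with $\R^{2d}$.

\begin{theorem}[Oseledec]\label{T:Oseledec}
Let $\sigma$ preserve a probability measure $\bar\mu$, and let $\A(\cdot,n)$, $n\in\N$, be a measurable cocycle over $\sigma$ with $\log^+\|\A(\cdot,1)^{\pm1}\|\in L^1(\bar\mu)$. On a measurable $\sigma$-invariant set $\Omega^*$ of full measure, the limit
$$\Lambda(\omega):=\lim_{n\to\infty}\big(\A(\omega,n)^*\A(\omega,n)\big)^{1/2n}$$
exists and is positive definite, and $\|\A(\omega,n)u\|^{1/n}\to s$ for every eigenvector $u$ of $\Lambda(\omega)$ with eigenvalue $s$.
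\end{theorem}

For $\omega\in\Omega^*$ put $B_n:=\A(\omega,n)\Lambda(\omega)^{-n}$. Testing on an eigenbasis of $\Lambda(\omega)$ gives $\|B_n\|\le e^{o(n)}$, and the definition of $\Lambda$ gives $|\det B_n|=e^{o(n)}$. Hence $\|B_n^{-1}\|\le\|B_n\|^{d-1}/|\det B_n|\le e^{o(n)}$. Therefore
\begin{equation}\label{e:regular}
\log\|\A(\omega,n)v\|=\log\|\Lambda(\omega)^nv\|+o(n),\quad\text{uniformly in }v\ne0.
\end{equation}
In particular $\lambda(\omega,v):=\lim\frac1n\log\|\A(\omega,n)v\|$ exists. It is the logarithm of the largest eigenvalue of $\Lambda(\omega)$ on whose eigenspace $v$ has a nonzero component. We set $\lambda(\omega,0):=-\infty$.

Now let $x\in Y(\Omega^*)$. For $W_x$-almost every $\omega$, and for real $t\to\infty$,
\begin{equation}\label{e:model}
\log\|\A(\gamma_{x,\theta(\omega)},t)v\|=\log\|\Lambda(\omega)^tv\|+o(t),\quad\text{uniformly in }v\ne0.
\end{equation}
At integer times this follows from \eqref{e:transfer} and \eqref{e:regular}. In unit time both logarithms change by an amount bounded independently of $t$ and $v$, the first by Lemma \ref{L:Lip}.

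\section{Proofs of Theorem \ref{T:Brown} and of the first part of the Main Theorem}\label{S:first}

The key step is the following zero-one law.

\begin{proposition}\label{P:01}
Let $E(\omega)\subset\K^d$ be a subspace depending measurably on $\omega\in\Omega$, with $E(\sigma\omega)=\A(\omega,1)E(\omega)$ for all $\omega$. Put
$$p(x,v):=W_x\{\omega:v\in E(\omega)\},\qquad V(x):=\{v:p(x,v)=1\}.$$
Then $V$ is a holonomy invariant Borel field of subspaces. Moreover, for every $x$ in a saturated Borel set of full measure, $p(x,v)=0$ for all $v\notin V(x)$.
\end{proposition}

\begin{proof}
Let $\Pi(\omega)$ be the orthogonal projection with kernel $E(\omega)$, and let $M(x):=\E_x[\Pi]$. This is a nonnegative self-adjoint matrix, Borel in $x$, and $\langle M(x)v,v\rangle=\E_x\|\Pi v\|^2$. So $V(x)=\ker M(x)$ is a Borel field of subspaces. Apply Lemma \ref{L:invariant} to $Z=\{(\omega,v):v\in E(\omega)\}$. Part (ii), used for a path and for its reverse, shows that $V$ is holonomy invariant.

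Let $\delta(x)>0$ be the least positive eigenvalue of $M(x)$, with $\delta(x):=1$ if $M(x)=0$. Given $v\notin V(x)$, let $u$ be the component of $v$ orthogonal to $V(x)$, normalized to length one. Almost surely $E(\omega)$ contains a given basis of $V(x)$, so $p(x,v)=p(x,u)$. Hence
\begin{equation}\label{e:gap}
1-p(x,v)=W_x\{\Pi u\ne0\}\ge\E_x\|\Pi u\|^2\ge\delta(x)\qquad\text{for all }v\notin V(x).
\end{equation}

The set $\Omega':=\{\omega:\limsup_n\delta(\omega(n))>0\}$ is $\sigma$-invariant. It has full $\bar\mu$-measure, by Poincar\'e recurrence applied to the sets $\{\delta(\omega(0))>1/k\}$. Let $x\in Y(\Omega')$ and $v\notin V(x)$. Then $\A(\omega,n)v\notin V(\omega(n))$ for all $n$. By Lemma \ref{L:invariant}(i) and \eqref{e:gap}, for $W_x$-almost every $\omega$,
$$\mathbf 1_Z(\omega,v)=\lim_{n\to\infty}p(\omega(n),\A(\omega,n)v)\le1-\limsup_{n\to\infty}\delta(\omega(n))<1.$$
Thus $p(x,v)=0$.
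\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:Brown}]
For $a\in\Q$ let $E^a(\omega):=\{v:\lambda(\omega,v)\le a\}$ if $\omega\in\Omega^*$, and $E^a(\omega):=\{0\}$ otherwise. On $\Omega^*$ this is a spectral subspace of $\Lambda(\omega)$, so it is measurable. It is equivariant because $\lambda(\sigma\omega,\A(\omega,1)v)=\lambda(\omega,v)$. Proposition \ref{P:01} yields fields $V^a$, and a saturated Borel set $Y\subset Y(\Omega^*)$ of full measure on which the zero-one law holds for all $a\in\Q$. The Borel functions $\dim V^a$ are constant on leaves. By ergodicity we may shrink $Y$ so that they are constant on $Y$.

Let $x\in Y$ and $v\ne0$. For each $a\in\Q$ the event $\{\lambda(\omega,v)\le a\}$ has $W_x$-probability $1$ or $0$, according as $v\in V^a(x)$ or not. So $\lambda(\cdot,v)$ is almost surely equal to a real constant $\chi(x,v)$, and
$$V^a(x)=\{0\}\cup\{v\ne0:\chi(x,v)\le a\}.$$
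The values of $\chi(x,\cdot)$ are therefore the real numbers at which the nondecreasing function $a\mapsto\dim V^a(x)$ jumps. They form a finite list $\chi_1>\dots>\chi_m$ independent of $x\in Y$. Put $V_i:=V^a$ for a rational $a$ slightly larger than $\chi_i$. Then $\lambda(\omega,v)=\chi_i$ almost surely for each $v\in V_i(x)\setminus V_{i+1}(x)$. By \eqref{e:transfer} and \eqref{e:model}, the limit also holds for real $t\to\infty$.

Finally, the norm of a matrix is comparable to the largest norm of its columns, and some standard basis vector lies outside $V_2(x)$. This gives the limit for $\|\A(\omega,t)\|$.
\end{proof}

\begin{proof}[Proof of assertion {\rm(i)} of Theorem \ref{T:main}]
Let $F\subset\Omega_x$ be a set of full measure on which \eqref{e:transfer} and the two limits of Theorem \ref{T:Brown} hold for the given $v$. By \eqref{e:transfer}, the two limits in (i) hold for all $\theta$ in $\theta(F)$, which has full measure.
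\end{proof}

\section{Proof of the second part of the Main Theorem}\label{S:second}

\begin{proof}[Proof of assertion {\rm(ii)} of Theorem \ref{T:main}]
The unit sphere of $H$ is compact. So it suffices to show that
\begin{equation}\label{e:goal}
\int_0^1\Ec(x,\theta,v_n,R_n)\,d\theta\longrightarrow\chi_i
\end{equation}
whenever $R_n\to\infty$ and $v_n\to v$ are unit vectors in $H$. Note that $v\in V_i(x)\setminus V_{i+1}(x)$.

For $W_x$-almost every $\omega$ we have $\lambda(\omega,v)=\chi_i$, and $\lambda(\omega,\cdot)\le\chi_i$ on a fixed basis of $H$. So $H$ lies in the sum of the eigenspaces of $\Lambda(\omega)$ with eigenvalues at most $e^{\chi_i}$, and the orthogonal projection $Q_\omega$ onto the $e^{\chi_i}$-eigenspace satisfies $Q_\omega v\ne0$. Hence
$$e^{\chi_iR_n}\|Q_\omega v_n\|\le\|\Lambda(\omega)^{R_n}v_n\|\le e^{\chi_iR_n},\qquad\|Q_\omega v_n\|\to\|Q_\omega v\|>0.$$
By \eqref{e:model}, $\Ec(x,\theta(\omega),v_n,R_n)\to\chi_i$ almost surely. These variables are uniformly bounded by \eqref{e:bounded}, so their expectations converge to $\chi_i$. Since $\theta(\omega)$ is uniformly distributed, this is \eqref{e:goal}.
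\end{proof}

\begin{proof}[Proof of Corollary \ref{C:printed}]
The exponents and the filtration are determined by the almost sure growth rates of the individual vectors, so on $Y\cap Y'$ those of \cite{N} agree with ours. Remove from $F_x$ the null set where \eqref{e:transfer} fails, and put $G_x:=\theta(F_x)$. By \eqref{e:transfer}, the limits in (i) hold on $G_x$ for all $v$ at once. The last assertion is (ii) with $H=H_i(x)$.
\end{proof}

\section{Examples and concluding remarks}\label{S:examples}

Let $S=\Gamma\backslash\D$ be a compact Riemann surface of genus $g\ge2$, with its deck group lifted to a subgroup $\Gamma\subset\mathrm{SU}(1,1)$. Regard $S$ as a lamination with one leaf, let $T$ be the current of integration on $S$, and let $x$ be the image of $0$. Here $T$ is extremal, $\mu=g_P$, and necessarily $Y=S$.

Let $\rho:\Gamma\to\GL(d,\C)$ be a representation. A flat complex bundle on $S$ has degree zero, so it is smoothly trivial. Thus there is a smooth map $B:\D\to\GL(d,\C)$ with $B(0)=\id$ and $B(\kappa\zeta)=B(\zeta)\rho(\kappa)^{-1}$ for $\kappa\in\Gamma$. Define
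$$\A(\omega,t):=B(w(t))B(w(0))^{-1},\qquad\text{where $w$ is a lift of $\omega$ to $\D$.}$$
This is a smooth cocycle on a compact lamination, so it satisfies all the hypotheses of \cite[Theorem 1.4]{N}, by \cite[Proposition 2.10]{N}. The value at $x$ of a holonomy invariant field is a $\rho$-invariant subspace.

The ray $\gamma_{x,\theta}$ lifts to $R\mapsto k_\theta a_R\cdot0$, where
$$k_\theta:=\begin{pmatrix}e^{\pi i\theta}&0\\0&e^{-\pi i\theta}\end{pmatrix},\qquad a_R:=\begin{pmatrix}\cosh\frac R2&\sinh\frac R2\\ \sinh\frac R2&\cosh\frac R2\end{pmatrix}.$$
Since $S$ is compact, $k_\theta a_R=\kappa_Rc_R$ with $\kappa_R\in\Gamma$ and $c_R$ in a fixed compact set. Hence
\begin{equation}\label{e:example}
\log\|\A(\gamma_{x,\theta},R)v\|=\log\|\rho(\kappa_R)^{-1}v\|+O(1).
\end{equation}

\begin{example}[Clause (a) fails]\label{ex:a}
Take $d=2$ and $\rho(\kappa)=\kappa$. The right side of \eqref{e:example} is $\log\|a_R^{-1}k_\theta^{-1}v\|+O(1)$. So $\Ec(x,\theta,v,R)$ tends to $-1/2$ if $v$ lies on the line $\C\,(e^{2\pi i\theta},1)$, and to $1/2$ otherwise. Each $v\ne0$ lies on at most one of these lines, so $m=1$ and $\chi_1=1/2$. Yet every $\theta$ is exceptional for some $v$. By \eqref{e:transfer}, so is almost every Brownian path.
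\end{example}

\begin{example}[Clause (b) fails]\label{ex:b}
Take $d=3$ and
$$\rho(\kappa)=\begin{pmatrix}1&b(\kappa)\\0&\kappa\end{pmatrix},$$
where $b(\kappa)$ is a row vector of length two. The group $\Gamma$ has $2g$ generators and one relation, so the maps $b$ for which $\rho$ is a representation form a vector space of dimension at least $4g-2>2$. The line $\C e_1$ has a $\rho$-invariant complement only if $b(\kappa)=\ell\kappa-\ell$ for some row vector $\ell$. Such maps form a space of dimension at most $2$. Choose $b$ outside it.

By \eqref{e:example}, the vector $e_1$ has exponent $0$. By Example \ref{ex:a}, applied to the last two coordinates, every vector outside $\C e_1$ has exponent at least $1/2$. So $m\ge2$ and $V_m(x)=\C e_1$. Under (b), the space $H_1(x)\oplus\dots\oplus H_{m-1}(x)$ would be an invariant complement of $\C e_1$, a contradiction.
\end{example}

\begin{remark}
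A weaker form of (a) is true. For $x\in Y$ there is one set of directions of full measure such that, for each $\theta$ in it and each $i$, we have $\Ec(x,\theta,v,R)\to\chi_i$ for all $v\in V_i(x)$ outside a proper subspace depending on $\theta$. To see this, run the argument of Section \ref{S:second} with $V_i(x)$ in place of $H$ and one fixed vector outside $V_{i+1}(x)$. The subspace is $V_i(x)\cap\ker Q_\omega$, where $\theta=\theta(\omega)$. Example \ref{ex:a} shows that it can be larger than $V_{i+1}(x)$.
\end{remark}

\begin{remark}
The uniform constant in \eqref{e:moderate} is what gives Lemma \ref{L:Lip}. We therefore make no claim about Question 3 of \cite[Remark 6.2]{N}, which concerns the holonomy cocycle of a singular foliation.
\end{remark}

\end{document}
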